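\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\OB}{\mathcal{O}}

\title{Optimal Trisections of $4$--manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each sector of a relative trisection of a compact $4$--manifold $X$ is a thickened page with some $1$--handles attached. The number of these is at least the minimal number of $3$--handles in a handle decomposition of $X$. We show that, starting from any open book on $\partial X$, every sufficiently long sequence of Hopf stabilizations leads to an open book for which all three sectors attain this bound at once. For these open books this determines the minimal genus and all possible parameters. We also trisect $X$ without changing the open book, with parameters controlled by the associated Heegaard splitting. This gives optimal trisections for every open book on the boundary of the $4$--ball, and a similar construction gives optimal trisections of product cobordisms.
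\end{abstract}

\maketitle

Gay and Kirby~\cite{gk} proved that every open book on the boundary of a compact $4$--manifold is induced by a relative trisection. Castro~\cite{castro} treated disconnected boundary, and Castro, Gay and Pinz\'on-Caicedo~\cite{cgp2} made the existence theorem into an algorithm that starts from a Kirby diagram. The genus returned by that algorithm depends on the crossings in a projection of the attaching link to a page, and may be far from minimal. Later work extended the algorithm~\cite{am}, completed the uniqueness theory~\cite{cimt} and carried existence to dimension five~\cite{dissler}. Minimal genus has been computed for particular families, such as certain corks and knot traces~\cite{tak1,tak2}. The closest general result that we know concerns manifolds without $3$--handles. By Harer~\cite{harer} these are achiral Lefschetz fibrations over the disk, and~\cite{cgp1} converts such a fibration into a trisection whose sectors are as small as the page allows. That argument supplies its own open book, and does not apply when $3$--handles are needed.

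This paper sharpens the existence theorem to an optimal one, for arbitrary $4$--manifolds and any number of boundary components. We first state the results and collect some facts about sutured Heegaard splittings. Next we construct trisections inducing a fixed open book, and then show how Hopf stabilizations remove their surplus $1$--handles. We finish with minimal genus trisections of product cobordisms.

\section{Optimal Relative Trisections}\label{sec:results}

Throughout, $X$ is a smooth, compact, connected, oriented $4$--manifold whose boundary $Y$ has $m\geq 1$ components. An open book $\OB$ on $Y$ means an open book with nonempty binding on each component, considered up to isotopy. Its page $P$ has $m$ components. We write $p$ for their total genus, $b$ for the number of circles in $\partial P$, and $l=2p+b-m$ for the rank of $H_1(P)$.

In a relative trisection $X=X_1\cup X_2\cup X_3$ inducing $\OB$, the sector $X_i$ is obtained from $P\times D^2$ by attaching some number $a_i$ of $1$--handles. (Full definitions are in Section~\ref{sec:defs}.) We call $(a_1,a_2,a_3)$ the \emph{type} of the trisection. The type and the page determine the usual parameters: $X_i\cong\natural^{k_i}S^1\times B^3$, and the genus is $g$, where
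\begin{equation}\label{eq:params}
k_i=l+a_i-m+1,\qquad g=\chi(X)+l+p-2m+1+a_1+a_2+a_3 .
\end{equation}

\begin{question}\label{q}
Given $X$ and $\OB$, which types occur among the trisections of $X$ inducing $\OB$? In particular, what is the least genus?
\end{question}

Let $h=h(X)$ be the least number of $3$--handles in a handle decomposition of $X$ with one $0$--handle and no $4$--handles. Every trisection has $a_i\geq h$ for all $i$ (Lemma~\ref{lem:lower}), so its genus is at least
$$g_0(X,\OB)=\chi(X)+l+p-2m+1+3h .$$
We call a trisection of type $(h,h,h)$ \emph{optimal}. An interior stabilization raises any chosen $a_i$ by one, so the existence of an optimal trisection answers Question~\ref{q} completely.

\begin{theorem}\label{thm:main}
For every $X$ and every open book $\OB$ on $\partial X$ there is an integer $N_0$ with the following property. If $\OB^+$ is obtained from $\OB$ by any sequence of $N\geq N_0$ Hopf stabilizations, then $X$ has an optimal trisection inducing $\OB^+$.

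Consequently $\OB^+$ is induced by a trisection of type $(a_1,a_2,a_3)$ if and only if $a_1,a_2,a_3\geq h$, and the least genus of such a trisection is $g_0(X,\OB^+)$.
\end{theorem}

The arcs and signs of the stabilizations are arbitrary, and so is their distribution among the boundary components. For instance, $m-1$ of the given open books may be left untouched. An explicit $N_0$ is given in~\eqref{eq:N0}.

\begin{cor}\label{cor:geography}
Suppose that $\partial X$ is connected.
\begin{enumerate}[label=(\alph*)]
\item If a contact structure on $\partial X$ is supported by an open book with pages of genus $p$, then it is supported by one with pages of genus $p$ that is induced by an optimal trisection.
\item For all but finitely many pairs $(p,b)$ with $p\geq0$ and $b\geq 1$, the manifold $X$ has a $(g;k_1,k_2,k_3;p,b)$ relative trisection if and only if
$$k_1,k_2,k_3\geq 2p+b-1+h\quad\text{and}\quad g=\chi(X)+k_1+k_2+k_3-3p-2b+1 .$$
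\end{enumerate}
\end{cor}

Our second theorem keeps the open book fixed. Choose a handle decomposition of $X$ with one $0$--handle, $c_i$ handles of index $i$ for $i=1,2,3$, and no $4$--handles. The pages over two complementary half circles give a Heegaard splitting of each component of $Y$. In Section~\ref{sec:fixed} we define an integer $s(\OB)\geq 0$ which, for the chosen handle decomposition, depends only on these splittings. It is the number of Heegaard stabilizations needed to make the belt circles of the $2$--handles lie on the splitting surface.

\begin{theorem}\label{thm:fixed}
Every open book $\OB$ on $\partial X$ is induced by a trisection of type
$$\bigl(c_1+m-1,\; c_3+s(\OB),\; c_3\bigr).$$
If every component of $\partial X$ is irreducible and non-Haken, then there is an $l_0$ such that $s(\OB)=0$ for all open books with $l\geq l_0$.
\end{theorem}

For example, $B^4$ needs no handles of positive index, so $s(\OB)=0$ always. Thus \emph{every} open book on $S^3$ is induced by an optimal trisection of $B^4$, of genus $3p+b-1$.

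Now let the components of $\partial X$ be irreducible and non-Haken, and choose the handle decomposition with $c_3=h$. For all open books with $l\geq l_0$, the least genus then lies between $g_0(X,\OB)$ and $g_0(X,\OB)+c_1+m-1-h$. If moreover $X$ is built from a $0$--handle and $2$--handles only, the least genus is exactly $g_0(X,\OB)$.

We have not been able to decide whether one can always take $N_0=0$ in Theorem~\ref{thm:main}. A positive answer would be very strong, even for disk pages. Let $X$ be the complement of an open ball in a homotopy $4$--sphere that has a handle decomposition without $1$--handles. Turning this decomposition over shows that $h(X)=0$. An optimal trisection with disk pages would have genus $0$, forcing $X\cong B^4$. So $N_0=0$ would imply that every such homotopy sphere is standard, which is the weak generalized Property R conjecture of~\cite{gst}.

\section{Sutured Splittings and Relative Trisections}\label{sec:defs}

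We round corners without comment, and in a product $P\times I$ we collapse $\partial P\times I$ to $\partial P$. The union of the pages of an open book over an arc of $S^1$ is then a copy of $P\times I$, which we call an \emph{interval of pages}.

A \emph{compression body with $n$ handles} is a connected $3$--manifold $H$ obtained from $P\times I$ by attaching $n$ $1$--handles along $P\times\{1\}$. We put $\partial_-H=P\times\{0\}$ and write $\partial_+H$ for the rest of the boundary. Since each component of $P$ has boundary, $H$ is abstractly a handlebody. A \emph{sutured splitting} of a $3$--manifold is a decomposition into two compression bodies meeting along $\partial_+$. The splitting surface is connected, so for each $j$ the $j$--fold stabilization of a splitting is unique up to isotopy. If $L$ is a link disjoint from $H$, then $H\natural\nu(L)$ denotes the union of $H$, a tubular neighborhood of $L$, and one $1$--handle joining each solid torus to $\partial_+H$.

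\begin{definition}\label{def:tri}
A \emph{relative trisection of type $(a_1,a_2,a_3)$ inducing $\OB$} is a decomposition $X=X_1\cup X_2\cup X_3$ into codimension $0$ submanifolds with disjoint interiors such that:
\begin{enumerate}[label=(\roman*)]
\item the sets $X_i\cap\partial X$ are three consecutive intervals of pages of $\OB$;
\item $X_i$ is obtained from a collar of $X_i\cap\partial X$ by attaching $a_i$ $1$--handles;
\item each \emph{wall} $H_{ij}=X_i\cap X_j$ is a compression body, with $\partial_-H_{ij}$ a page and $\partial_+H_{ij}=\Sigma=X_1\cap X_2\cap X_3$.
\end{enumerate}
The genus of the trisection is the genus of $\Sigma$.
\end{definition}

The two walls of $X_i$ form a sutured splitting of its interior boundary $\partial_{\mathrm{int}}X_i$. The definition in~\cite{cgp2} asks that this splitting be standard. That is automatic, by the following form of Waldhausen's theorem; see~\cite[Theorem 3.23]{moussard}, and~\cite[Proposition 3.2]{tanimoto} for connected $P$.

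\begin{theorem}\label{thm:wald}
Let $Q$ be a connected oriented $4$--manifold obtained from a collar of $P\times I$ by attaching $a$ $1$--handles. Every sutured splitting of $\partial_{\mathrm{int}}Q$, with the sutures of $P\times I$, is obtained by stabilizing a splitting whose two compression bodies have $a$ handles each.
\end{theorem}

All three walls have the same number $n$ of handles, since $\chi(\Sigma)=\chi(P)-2n$. Inclusion and exclusion give
$$\chi(X)=\sum_i(\chi(P)-a_i)-3(\chi(P)-n)+\chi(P)-2n .$$
As $\chi(P)=m-l$, this says that
\begin{equation}\label{eq:n}
n=\chi(X)+l-m+a_1+a_2+a_3 .
\end{equation}
Together with $g=n+p-m+1$, this proves~\eqref{eq:params}.

\begin{lemma}\label{lem:lower}
Every relative trisection of $X$ has $a_i\geq h(X)$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
The sectors $X_1$ and $X_2$ are $1$--handlebodies and $H_{12}$ is a $3$--dimensional handlebody. So $X_1\cup X_2$ is obtained from $X_1\amalg X_2$ by attaching one $1$--handle and some $2$--handles. Turned upside down, $X_3$ contributes a collar and $a_3$ $3$--handles. After cancelling one of the two $0$--handles we get $h\leq a_3$. The other sectors are treated in the same way.
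\end{proof}

The next lemma is used repeatedly. A link in a compression body or handlebody $H$ is \emph{level} if each component lies in some level $F\times\{t\}$ of a collar of $F=\partial_+H$. The level may depend on the component.

\begin{lemma}\label{lem:level}
Let $H\cup H'$ be a sutured splitting, or a Heegaard splitting of a closed connected $3$--manifold, and let $J\subset H$ be a level link with $j$ components. Then the splitting has a $j$--fold stabilization in which $H'$ is replaced by $H'\natural\nu(J)$.
\end{lemma}

\begin{proof}
We may assume that the components lie in distinct levels. Let $J_1$ be the one nearest to $F$. The vertical annulus $A$ between $J_1$ and $F$ misses the other components. Transfer from $H$ to $H'$ a neighborhood of $J_1$ and of one spanning arc of $A$. What is left of $A$ is a disk in the new $H$ that meets a meridian of $J_1$ once, so this is a stabilization.

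Cutting the new $H$ along that disk gives the old $H$ with a neighborhood of $A$ removed. This is again a copy of $H$, and the remaining components are level in it. Move each of them within its level so that its projection to the boundary misses the two copies of the disk. They are then level in the new $H$, and we conclude by induction.
\end{proof}

We shall build trisections with the following variant of~\cite[Lemma 14]{gk} and~\cite[Section 1]{cgp2}. It allows $2$--handles on both sides of a middle level.

\begin{lemma}\label{lem:build}
Let $\Lambda$ be a connected $3$--manifold whose boundary consists of two copies of $P$, and let $L_-,L_+\subset\Lambda$ be disjoint framed links. Suppose that $X=Q_-\cup W\cup Q_+$, where:
\begin{itemize}
\item $W$ is $\Lambda\times[-1,1]$ with $2$--handles attached along $L_\pm\times\{\pm1\}$;
\item $Q_\pm$ is glued to the corresponding end of $W$, and is obtained from a collar of $Q_\pm\cap\partial X$ by attaching $a_\pm$ $1$--handles;
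\item $Q_-\cap\partial X$, $Q_+\cap\partial X$ and the two halves of $\partial\Lambda\times[-1,1]$ are intervals of pages of $\OB$.
\end{itemize}
Suppose also that $\Lambda$ has a sutured splitting $H\cup H'$ with $H'=H_0\natural\nu(L_-\cup L_+)$, where $H_0$ is a compression body with $t$ handles. Then $X$ has a trisection of type $(a_-,t,a_+)$ inducing $\OB$.
\end{lemma}

\begin{proof}
Let $X_2$ be the union of $H'\times[-1,1]$ and all the $2$--handles, and put
$$X_1=Q_-\cup(H\times[-1,0]),\qquad X_3=Q_+\cup(H\times[0,1]).$$
The outer sectors are copies of $Q_-$ and $Q_+$. In $X_2$ each $2$--handle cancels the solid torus summand whose core is its attaching circle. So $X_2\cong H_0\times[-1,1]$, which is a collar of an interval of pages with $t$ $1$--handles attached.

The wall $H_{31}$ is $H$. Up to collars, the other two walls are the results of surgery on $H'$ along $L_-$ and along $L_+$. Surgery on the core of a solid torus gives a solid torus, so these are compression bodies too.
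\end{proof}

\section{Trisections Inducing a Fixed Open Book}\label{sec:fixed}

Fix a handle decomposition of $X$ as in Theorem~\ref{thm:fixed}, and let $X^{(i)}$ be the union of the handles of index at most $i$. Put $Z=\partial X^{(2)}$, a closed connected $3$--manifold, and let $K\subset Z$ be the link formed by the belt circles of the $2$--handles. The rest of $X$ is a collar $Y\times[0,1]$, where $\partial X=Y\times\{1\}$, with $c_3$ $1$--handles attached along balls in $Y\times\{0\}$.

Take a Heegaard splitting of each component of $Y$. Isotope the surfaces so that they meet each attaching ball in an equatorial disk, with the two sides matching across each $1$--handle. Tubing the surfaces together over the $1$--handles gives a Heegaard splitting of $Z$, which we call an \emph{associated splitting}. If we start from the splittings defined by $\OB$, it has genus $l+c_3-m+1$.

\begin{definition}
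Let $s(\OB)$ be the least $s$ such that, for some splitting of $Z$ associated to $\OB$, the link $K$ is isotopic into the surface of its $s$--fold stabilization.
\end{definition}

This number is finite: project $K$ to the splitting surface and stabilize once at each crossing. A Hopf stabilization of $\OB$ stabilizes its Heegaard splitting once, and hence stabilizes an associated splitting once. Therefore
\begin{equation}\label{eq:s}
s(\OB^+)=0\quad\text{if $\OB^+$ is obtained from $\OB$ by at least $s(\OB)$ Hopf stabilizations.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put $s=s(\OB)$. Write $Y=V\cup V'$, where $V$ and $V'$ are complementary intervals of pages. Their common boundary $S$ is a union of two pages, $S=P\cup\overline P$.

Choose an associated splitting realizing $s$. Shrinking $V$ slightly, by an isotopy of $\OB$, we may assume that $V$ misses the attaching balls. One handlebody $U$ of the $s$--fold stabilization then consists of a collared copy of $V$ and $c_3+s$ $1$--handles. After an isotopy, $K$ is a level link in the opposite handlebody. Lemma~\ref{lem:level} gives a Heegaard splitting
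$$Z=U_1\cup U_2,\qquad U_1=U\natural\nu(K).$$
Call its surface $F$. We build the trisection in three steps.

\smallskip
\emph{Step 1: splitting $X^{(2)}$.} Seen from $Z$, the manifold $X^{(2)}$ consists of a collar $Z\times I$, $2$--handles attached along $K$, and $X^{(1)}$. Let $X_2'$ be the union of $U_1\times I$ and these $2$--handles, and let $X_1'$ be the closure of the rest of $X^{(2)}$. Each $2$--handle cancels a solid torus summand, so $X_2'\cong U\times I$. Also $X_1'\cong X^{(1)}$. The intersection $X_1'\cap X_2'$ is the handlebody obtained from $U_1$ by surgery on $K$, and $X_1'\cap Z=U_2$.

\smallskip
\emph{Step 2: dividing the collar.} Put
$$X_2''=X_2'\cup(V\times[0,1]),\qquad X_3''=(V'\times[0,1])\cup(\text{the $c_3$ $1$--handles}).$$
Then $X=X_1'\cup X_2''\cup X_3''$. By the description of $U$, the piece $X_2''$ is a collar of $V\subset\partial X$ with $c_3+s$ $1$--handles attached. The piece $X_3''$ is a collar of $V'$ with $c_3$ $1$--handles attached. They meet in
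$$C=\overline{U_1\setminus V}\;\cup\;(S\times[0,1]).$$
This is a copy of $S\times I$ with $1$--handles attached to its inner end. Its boundary consists of $S\subset\partial X$ and $F$.

\smallskip
\emph{Step 3: bringing the first sector to the boundary.} Let $A\subset\partial X$ be a short interval of pages centered on $\overline P$, and let $R$ be a thin collar of $A$ in $X$. For each of the $m$ components of $\overline P$, choose a vertical arc in $C$ from an interior point of that component to $F$. Let $X_1$ be the union of $X_1'$, $R$ and neighborhoods of these $m$ arcs. Let $X_2$ and $X_3$ be what remains of $X_2''$ and $X_3''$. The three pieces meet $\partial X$ in intervals of pages. On each boundary component we name the two pages in $S$ so that the cyclic order is the required one.

We check the sectors. The piece $X_1$ is obtained from $R$ by adding one $0$--handle and $c_1+m$ $1$--handles, so after one cancellation it has $c_1+m-1$ $1$--handles. From $X_2''$ and $X_3''$ we removed only half-neighborhoods of subsets of their boundaries, so their descriptions in Step~2 are unchanged.

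We check the walls. The surface $\Sigma$ is the union of $F$ and a pushed-in copy of $\overline P$, joined by $m$ tubes. The frontier of $R$ is divided by $C$ into two copies of $P\times I$, each running from a page to this copy of $\overline P$. The wall $H_{12}$ consists of one of them and the handlebody $X_1'\cap X_2'$, joined by $m$ $1$--handles. The wall $H_{31}$ consists of the other one and $U_2$, joined in the same way. Both are compression bodies.

Finally, $H_{23}$ is $S^\circ\times I$ with $1$--handles attached, where $S^\circ$ is $S$ with a disk removed from each component of $\overline P$. It meets $\partial X$ in the page $P\subset S^\circ$. The surface $S^\circ$ is obtained from $P$ by attaching $l$ bands, so $S^\circ\times I$ is obtained from $P\times I$ by attaching $l$ $1$--handles. Hence $H_{23}$ is a compression body, and we have a trisection of the stated type.

\smallskip
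For the last assertion we use Li's theorem~\cite{li}: a closed, orientable, irreducible, non-Haken $3$--manifold has only finitely many irreducible Heegaard splittings up to isotopy. In an irreducible manifold every splitting is obtained by stabilizing an irreducible one. So there are finitely many ways to choose an irreducible splitting on each component of $Y$. Fix an associated splitting of $Z$ for each choice.

There is a $G$ such that each of these finitely many splittings, once stabilized to genus at least $G$, contains $K$ in its surface up to isotopy. Every open book has an associated splitting that is a stabilization of one of them. Thus $s(\OB)=0$ as soon as $l+c_3-m+1\geq G$.
\end{proof}

\begin{remark}
Johnson's preprint~\cite{johnson} states that Heegaard splittings of genera $q_1$ and $q_2$ of a closed $3$--manifold have a common stabilization of genus at most $\frac32q_1+2q_2-1$. Apply this to an associated splitting and a fixed splitting of $Z$ whose surface contains $K$. It gives $s(\OB)\leq l/2+C$ for arbitrary $\partial X$, where $C$ depends only on the handle decomposition. The genus in Theorem~\ref{thm:fixed}, and the number $N_0$ below, are then bounded linearly in $l$, whatever the monodromy. Nothing else in this paper depends on this remark.
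\end{remark}

\section{Trading $1$--handles for Hopf Bands}\label{sec:hopf}

Enough Hopf stabilizations allow one sector to be replaced by a copy of its neighbor, at no cost to the third sector. The proof combines two known devices. One is the trisection of a Lefschetz fibration in~\cite{cgp1}, in which the vanishing cycles become cores of stabilizing handles. The other is the move with which Islambouli and Naylor~\cite{in} merge adjacent sectors of a multisection. The point is that the same stabilizing handles can serve both the vanishing cycles and the $2$--handles of $X$.

\begin{prop}\label{prop:trade}
Suppose that $\OB$ is induced by a trisection of $X$ of type $(a_1,a_2,a_3)$ whose walls have $n$ handles. Let $\OB^+$ be obtained from $\OB$ by any $N\geq n-a_3$ Hopf stabilizations. Then $\OB^+$ is induced by a trisection of $X$ of type $(a_1,a_3,a_3)$.
\end{prop}

\begin{proof}
The page $P^+$ of $\OB^+$ is obtained from $P$ by attaching $N$ bands in turn. The monodromy is extended by the identity and composed with Dehn twists, of either sign, about curves $\gamma_1,\dots,\gamma_N$. The curve $\gamma_j$ runs once over the $j$-th band and misses the later bands.

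Recall the $4$--dimensional description of this operation (see~\cite{castro}). First attach to $X$, along the binding, a $1$--handle $(\text{band})\times D^2$ for each band. Call the result $X^\flat$. Then place $\gamma_1,\dots,\gamma_N$ on successive nearby pages of $\partial X^\flat$, and attach $2$--handles along them with framings $\mp1$ relative to the pages. These handles cancel the new $1$--handles, and the result is $X$ with the open book $\OB^+$.

Cutting each $D^2$ factor into thirds extends the given trisection to $X^\flat$. This adds the bands to $P$ and to $\Sigma$, and changes neither the type nor $n$. From now on $X_i$, $H_{ij}$ and $\Sigma$ refer to the trisection of $X^\flat$. Put
$$\Lambda=\partial_{\mathrm{int}}X_3=H_{31}\cup_\Sigma H_{23}.$$

\smallskip
\emph{The lower link.} By Theorem~\ref{thm:wald}, $X_2$ is a standard sector. It is therefore obtained from $H_{23}\times I$ by attaching $n-a_2$ $2$--handles along cores of solid torus summands of $H_{23}$, as in~\cite[Lemma 13]{gk}. Their attaching link $L$ is isotopic into $\Sigma$. Thickening $H_{31}$, we see that $X^\flat$ consists of $X_1$, then $\Lambda\times[-1,1]$ with $2$--handles attached along $L\times\{-1\}$, and then $X_3$.

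\smallskip
\emph{The upper link.} Choose the pages carrying $\Gamma=\gamma_1\cup\dots\cup\gamma_N$ to lie in $X_3\cap\partial X^\flat$, close to the page $\partial_-H_{23}$. Seen from $\Lambda$, the sector $X_3$ consists of a collar and $a_3$ $3$--handles. The link $\Gamma$ misses these $3$--handles, so its $2$--handles can be attached before them. Thus we regard $\Gamma$ as a link in $\Lambda$, whose components lie in distinct levels of a collar of $\partial_-H_{23}$.

Surgery along $\Gamma$ turns $X_3\cap\partial X^\flat$ into an interval of pages of $\OB^+$. We have therefore written
$$X=Q_-\cup W\cup Q_+$$
as in Lemma~\ref{lem:build}, for the open book $\OB^+$, with $L_-=L$, $L_+=\Gamma$, $a_-=a_1$ and $a_+=a_3$. The two links are attached at opposite ends of $\Lambda\times[-1,1]$. Hence we may isotope them in $\Lambda$ \emph{independently of each other}.

\smallskip
\emph{One splitting for both links.} By Theorem~\ref{thm:wald}, the splitting $H_{31}\cup H_{23}$ is the $(n-a_3)$--fold stabilization of a splitting $E\cup E'$, where $E'$ has $a_3$ handles and $\partial_-E'=\partial_-H_{23}$. We describe the $N$--fold stabilization of $E\cup E'$ in two ways.

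First, since $N\geq n-a_3$, we may stabilize $H_{31}\cup H_{23}$ a further $N-(n-a_3)$ times, away from $L\subset\Sigma$. This gives an $N$--fold stabilization $H\cup H'$ of $E\cup E'$ whose surface contains $L$.

Second, the components of $\Gamma$ lie in distinct levels of the product part $P^+\times I$ of $E'$. Move each within its level so that its projection misses the feet of the $1$--handles of $E'$. Then push them all vertically across $\partial_+E'$, keeping their order. Now $\Gamma$ is a level link in $E$. By Lemma~\ref{lem:level}, $E'\natural\nu(\Gamma)$ is one side of an $N$--fold stabilization of $E\cup E'$.

Stabilization is unique, so an ambient isotopy of $\Lambda$ carries $E'\natural\nu(\Gamma)$ to $H'$. Apply this isotopy to $\Gamma$ and $E'$, but not to $L$. Then $H'=E'\natural\nu(\Gamma)$, and $L$ still lies on $\partial_+H'$. Push $L$ into $H$ as a level link and apply Lemma~\ref{lem:level} once more. We obtain a sutured splitting of $\Lambda$ with one side equal to
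$$H'\natural\nu(L)=E'\natural\nu(\Gamma\cup L).$$
Since $E'$ has $a_3$ handles, Lemma~\ref{lem:build} gives a trisection of type $(a_1,a_3,a_3)$ inducing $\OB^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a handle decomposition of $X$ with $c_3=h$, put $s=s(\OB)$, and set
\begin{equation}\label{eq:N0}
N_0=l+c_2+2s .
\end{equation}
Let $\OB^+$ be obtained from $\OB$ by $N\geq N_0$ Hopf stabilizations, and let $\OB_1$ be the open book reached after the first $s$ of them. The first homology of its page has rank $l+s$, and $s(\OB_1)=0$ by~\eqref{eq:s}.

By Theorem~\ref{thm:fixed}, $\OB_1$ is induced by a trisection of type $(c_1+m-1,h,h)$. Relabel the sectors cyclically so that the type is $(h,c_1+m-1,h)$. Since $\chi(X)=1-c_1+c_2-h$, formula~\eqref{eq:n} shows that the walls have
$$n=l+s+c_2+h$$
handles. The number of Hopf stabilizations still to be made is $N-s\geq l+s+c_2=n-h$. So Proposition~\ref{prop:trade} gives a trisection of type $(h,h,h)$ inducing $\OB^+$.

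All larger types are obtained by interior stabilizations, and no other types occur by Lemma~\ref{lem:lower}. The genus is given by~\eqref{eq:params}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geography}]
A positive Hopf stabilization does not change the supported contact structure~\cite{etnyre}. If its arc is boundary parallel, it does not change the genus of the page either. Applying Theorem~\ref{thm:main} to such stabilizations proves (a).

For (b), choose an open book on $\partial X$ with planar pages, which exists for every closed oriented $3$--manifold~\cite{etnyre}. Suppose it has $b'$ binding components, and let $N_0$ be given by Theorem~\ref{thm:main}. All but finitely many pairs $(p,b)$ satisfy $p+b\geq b'+N_0$. For such a pair, stabilize $p+b-b'$ times along boundary parallel arcs. Then stabilize $p$ times along arcs joining distinct boundary circles. The resulting page has genus $p$ and $b$ boundary circles, so Theorem~\ref{thm:main} and~\eqref{eq:params} give existence. Necessity follows from Lemma~\ref{lem:lower} and~\eqref{eq:params}.
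\end{proof}

\section{Optimal Trisections of Product Cobordisms}\label{sec:products}

The last section of~\cite{cgp2} trisects $M\times I$, with the same open book on both ends, by resolving the crossings of a link drawn from the monodromy. The monodromy in fact has no effect on the minimal genus. The construction below is modelled on Koenig's trisections of $3$--manifold bundles over the circle~\cite{koenig}.

\begin{theorem}
Let $\OB_0$ and $\OB_1$ be open books on a closed, connected, oriented $3$--manifold $M$. Suppose that the Heegaard splitting of $\OB_1$ is isotopic to that of $\OB_0$, or to a stabilization of it. Then $M\times I$ has an optimal trisection, of type $(1,1,1)$, inducing these open books on its two ends.

In particular, if both ends carry the same open book, whose page has genus $p_0$ and $b_0$ boundary circles, then the least genus is $6p_0+2b_0-2$.
\end{theorem}

\begin{proof}
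Write the splitting of $\OB_j$ as $M=V_j\cup_{S_j}V_j'$, and its page as $P_j$. After an isotopy, $V_1$ is a collared copy of $V_0$ with some $1$--handles attached. Divide $M\times[0,3]$ into the pieces
\begin{align*}
X_1'&=(V_0\times[0,1])\;\amalg\;(V_1'\times[2,3]),\\
X_2'&=(V_0'\times[0,1])\cup(V_1'\times[1,2]),\\
X_3'&=V_1\times[1,3].
\end{align*}
Since $V_1'\subset V_0'$, each of the four components here is a collar of its intersection with the boundary. The pairwise intersections consist of the handlebodies $V_0\times\{1\}\subset X_3'\cap X_1'$ and $V_1'\times\{2\}\subset X_1'\cap X_2'$, together with
\begin{align*}
C_{12}&=S_0\times[0,1],\\
C_{23}&=(\overline{V_1\setminus V_0}\times\{1\})\cup(S_1\times[1,2]),\\
C_{31}&=S_1\times[2,3],
\end{align*}
where $C_{ij}\subset X_i'\cap X_j'$. Note that $C_{23}$ is $S_0\times I$ with $1$--handles attached to one end.

Now proceed as in Step~3 of the proof of Theorem~\ref{thm:fixed}. At the bottom, give the third sector a thin collar of a short interval of pages around one of the two pages in $S_0\times\{0\}$. At the top, do the same for the second sector around a page in $S_1\times\{3\}$. At each end, choose the page that gives the required cyclic order.

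Each sector now has two components. In each $C_{ij}$ choose a vertical arc joining the two components of the sector with the remaining index, and give a neighborhood of the arc to that sector. Every sector is then a collar of two intervals of pages with a single $1$--handle attached.

Let $C_{ij}^\circ$ be what remains of $C_{ij}$. As before, $C_{12}^\circ$ and $C_{31}^\circ$ are compression bodies on $P_0$ and $P_1$ respectively. The piece $C_{23}^\circ$ is a handlebody, being the product of a punctured surface and an interval with $1$--handles attached. Each wall consists of three pieces, joined in a chain by two $1$--handles:
\begin{align*}
H_{12}&:\quad C_{12}^\circ,\quad V_1'\times\{2\},\quad P_1\times I;\\
H_{23}&:\quad P_0\times I,\quad C_{23}^\circ,\quad P_1\times I;\\
H_{31}&:\quad P_0\times I,\quad V_0\times\{1\},\quad C_{31}^\circ .
\end{align*}
Each wall is thus a compression body on $P_0\amalg P_1$, and we have a trisection of type $(1,1,1)$.

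A $4$--manifold without $3$--handles has connected boundary, so $h(M\times I)\geq1$ and the trisection is optimal. By~\eqref{eq:params} its genus is $l+p$. When the two open books agree, this equals $2(2p_0+b_0-1)+2p_0=6p_0+2b_0-2$.
\end{proof}

\end{document}
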